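\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{parity}}
\newtheorem*{introB}{Corollary \ref{bound}}
\newtheorem*{introC}{Theorem \ref{strata}}
\newtheorem*{introD}{Theorem \ref{maximal}}
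\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Segre strata of odd rank orthogonal bundles]{The Segre stratification for orthogonal bundles\\ of odd rank over a curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of orthogonal bundles of odd rank over a curve is stratified by the largest degree of a Lagrangian subbundle. Choe and Hitching found the sharp bound for this invariant, proved that the strata are irreducible, computed their dimensions, and described the maximal Lagrangian subbundles of a general bundle in each stratum. We give a short proof of these results. It rests on one lemma about first order deformations and on the semistability of tensor products. It uses neither secant varieties, nor Hirschowitz' lemma, nor the even rank case.
\end{abstract}

\maketitle

\section{Introduction}

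This note gives a short proof of the theorems of Choe and Hitching \cite{CH} on Lagrangian subbundles of orthogonal bundles of odd rank. One argument covers all odd ranks, all genera and all strata.

Fix a smooth connected complex projective curve $X$ of genus $g \ge 2$ and an integer $n \ge 1$. By an \textit{orthogonal bundle} we mean a vector bundle $V$ of rank $2n+1$ over $X$ with a nondegenerate symmetric form $\omega$ taking values in $\ox$. A subbundle on which $\omega$ vanishes is \textit{isotropic}, and an isotropic subbundle of rank $n$ is \textit{Lagrangian}. The isotropic Segre invariant is
\[
t(V) \ := \ \min \{ -2 \deg E : E \subset V \text{ Lagrangian} \},
\]
and the Lagrangian subbundles attaining the minimum are called \textit{maximal}. They form a scheme $M(V)$. Replacing $V$ by $V \otimes \det V$ does not alter the degrees of the Lagrangian subbundles, so we assume throughout that $V$ has structure group $\SO_{2n+1}$.

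For vector bundles, the sharp bound on the Segre invariants is due to Hirschowitz \cite{Hir}. The strata were described by Brambila-Paz--Lange \cite{BPL} and Russo--Teixidor i Bigas \cite{RT}, and the uniqueness of maximal subbundles was studied by Lange--Newstead \cite{LN}. Holla and Narasimhan \cite{HN} gave a bound for all reductive groups, which is not sharp in general. Symplectic bundles and orthogonal bundles of even rank are treated in \cite{CHsymp, CHeven}, and a second proof of the even rank bound, by secant varieties, appears in \cite{CHsec}. Recently Hitching and Zamora \cite{HZ} have studied the stratifications attached to arbitrary parabolic subgroups.

Let $MO_X(2n+1)$ be the moduli space of semistable $\SO_{2n+1}$-bundles. By Serman \cite{Ser}, it may equally be viewed as a subvariety of the moduli space of vector bundles. It has two components $MO_X(2n+1)^\pm$, each of dimension $n(2n+1)(g-1)$, the sign being $+$ where the Stiefel--Whitney class $w_2$ vanishes. For even $t$, we write $MO_X(2n+1;t)$ for the locus where $t(V) = t$. At a strictly semistable point one may evaluate $t$ on the polystable representative or on any other; the proofs are the same. Set
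\[
N \ := \ (n+1)(g-1).
\]
We will prove the following four statements, all of which are due to Choe and Hitching \cite{CH}.

\begin{introA}
Every Lagrangian subbundle $E$ of an orthogonal bundle $V$ satisfies $\deg E \equiv w_2(V) \bmod 2$. Thus these degrees all have one parity, which for semistable $V$ is even on $MO_X(2n+1)^+$ and odd on $MO_X(2n+1)^-$.
\end{introA}

\begin{introB}
We have $t(V) \le N+3$ for every orthogonal bundle $V$. The general values of $t(V)$ on the two components of $MO_X(2n+1)$ are the two even numbers in the interval $[N, N+3]$.
\end{introB}

\begin{introC}
Let $t$ be even, with $0 < t \le N+3$. Then $MO_X(2n+1;t)$ is nonempty and irreducible, and its general point is stable. If $t \le N$, its dimension is $\frac12 n(3n+1)(g-1) + \frac12 nt$. If $t \ge N$, it is dense in a component of $MO_X(2n+1)$.
\end{introC}

\begin{introD}
For $t$ as above, let $V$ be general in $MO_X(2n+1;t)$. If $t < N$, then $M(V)$ is a single point. If $t \ge N$, then $M(V)$ is smooth of pure dimension $\frac{n}{2}(t-N)$. In particular, it is finite for $t = N$ and infinite for $t > N$.
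\end{introD}

\noindent We also recover the closure relations among the strata (Theorem \ref{closure}).

The proof in \cite{CH} is the only earlier one known to us. It classifies orthogonal extensions, and then passes to $V \perp \ox$ in order to use the bound, the stability theorem and the secant variety criterion of \cite{CHeven}. A second Lagrangian subbundle is excluded by a parameter count with several cases, and the dimension of $M(V)$ is found from a variant of Hirschowitz' lemma on the nonspeciality of tensor products.

We replace these steps by one observation, Lemma \ref{key}. Suppose that a general pair $(V,E)$, with $E$ Lagrangian of given degree, carries a further subbundle $I$ of a suitable kind. The position of $I_x$ relative to $E_x$ is a discrete invariant, so for general $x$ it does not change when the pair is deformed. Therefore $I$ moves only in the directions of a certain subbundle $S$ of its normal bundle, and this forces $H^1(X,S) = 0$. So $S$ is either zero or of slope at least $g-1$. Taking for $I$ a destabilizing subbundle, we find that $V$ and $E^\perp$ are stable. Taking for $I$ a second Lagrangian subbundle, we obtain the inequality (\ref{main}), which yields both the uniqueness below $N$ and the sharp bound.

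The overall plan, to map an irreducible parameter space to the moduli space and examine the general fiber, is that of \cite{Hir, RT, CHeven, CH}. Lemma \ref{key} can be regarded as an infinitesimal form of the parameter counts in \cite{RT, LN, CH}. Its proof adapts the familiar generic smoothness argument for parabolic reductions of a general principal bundle (see Holla \cite[\S 6]{Hol}), with a Schubert cell in place of the whole flag variety. Related ideas are the use of tangent spaces to Schubert cells in Belkale \cite{Bel}, and the use of a surjection on $H^1$ to obstruct a destabilizing reduction in Biswas--Heu--Hurtubise \cite{BHH}. No result of these papers is used below.

In \S 2 we collect some linear algebra and the standard facts which we quote. In \S 3 we introduce the parameter spaces, prove the deformation lemma and deduce stability. The stratification is described in \S 4, and the maximal Lagrangian subbundles in \S 5.

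\section{Orthogonal bundles of odd rank}

\noindent \textbf{Notation:} For a vector bundle $W$ over $X$, we write $\mu(W)$ for the slope, $\mu_{\max}(W)$ for the largest slope of a nonzero subsheaf, and $\chi(W) = \deg W - (g-1)\, \rank W$. The symbol $\Hom$ denotes the bundle of homomorphisms.

\subsection{Linear algebra}

Let $\sV = \cc^{2n+1}$ have basis $u_1, \ldots, u_n, w, v_1, \ldots, v_n$, where $\omega(u_i,v_i) = \omega(w,w) = 1$ and all other pairs of basis vectors are orthogonal. Put $\sE = \langle u_1, \ldots, u_n \rangle$ and $\sF = \sE^\perp = \sE \oplus \cc w$. Let $P \subset \SO(\sV)$ be the stabilizer of $\sE$, and $\fp$ its Lie algebra. The parabolic subgroup $P$ is connected, with Levi factor $\GL(\sE)$. In particular, $P$-bundles are locally trivial in the Zariski topology.

\begin{lem} \label{linalg}
\begin{enumerate}
\item As a $P$-module, $\so(\sV)/\fp \cong \wedge^2 \sF^*$.
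\item For $1 \le k \le n$, let $Y$ be either the variety of isotropic $k$-planes in $\sV$ or the Grassmannian of all $k$-planes in $\sF$. Then $P$ has finitely many orbits in $Y$, and no point of $Y$ other than $\sE$ is preserved by $\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Identify $\phi \in \so(\sV)$ with the skew form $\omega(\phi \, \cdot, \cdot)$. Since $\sE = \sF^\perp$, we have $\phi \in \fp$ if and only if this form vanishes on $\sE \times \sF$. As $\sE$ is a hyperplane in $\sF$, this means that it vanishes on $\sF \times \sF$.

(2) The image of $P$ in $\mathrm{PGL}(\sF)$ is the stabilizer of the hyperplane $\sE$. So in both cases the finiteness follows from the Bruhat decomposition. Under $\GL(\sE)$, the space $\sV$ is the sum of the three nonisomorphic irreducible modules $\sE$, $\cc w$ and $\langle v_1, \ldots, v_n \rangle$. Moreover, $\fp$ contains an element with $v_1 \mapsto w \mapsto -u_1$. Hence the only $\fp$-invariant subspaces are $0$, $\sE$, $\sF$ and $\sV$.
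\end{proof}

\subsection{Families of bundles}

Besides Quot schemes and generic smoothness, we use the following three standard results.

\begin{prop}[{\cite{Hof, Ram1}}] \label{stacks}
Let $H$ be a connected complex linear algebraic group. The $H$-bundles over $X$ form a smooth algebraic stack, locally of finite type. At a bundle $\eta$, the first order deformations are classified by $H^1(X, \mathrm{ad}\, \eta)$, and the stack has dimension $-\chi(\mathrm{ad}\, \eta)$. The connected components are indexed by the degree if $H = \GL_n$, and by $w_2$ if $H = \SO_{2n+1}$. \qed
\end{prop}

Let $\cB = \cB^+ \sqcup \cB^-$ be the stack of $\SO_{2n+1}$-bundles. Both components are irreducible of dimension $n(2n+1)(g-1)$. Recall that $V \in \cB$ is \textit{stable} (resp., \textit{semistable}) if its nonzero isotropic subbundles have negative (resp., nonpositive) degree.

\begin{prop}[{\cite{Ram1, Ram2}}] \label{moduli}
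Stability and semistability are open conditions, and there is a surjective classifying morphism $q \colon \cB^{ss} \to MO_X(2n+1)$ from the semistable locus. A stable bundle has finite automorphism group and is, up to isomorphism, the only bundle in its fiber. In particular, $q$ preserves the dimension of any locally closed substack of stable bundles. \qed
\end{prop}

\begin{prop}[{\cite[Theorem 3.1.4]{HL}}] \label{tensor}
A tensor product of semistable vector bundles over $X$ is semistable. Consequently, exterior squares of semistable bundles are semistable, and $\mu_{\max}(W \otimes W') \le \mu_{\max}(W) + \mu_{\max}(W')$ for all $W$ and $W'$. \qed
\end{prop}

We also recall why $t$ is semicontinuous.

\begin{lem} \label{semicont}
For each integer $e$, the condition $t(V) \le 2e$ is closed on $\cB$.
\end{lem}

\begin{proof}
The saturation of an isotropic subsheaf is isotropic. Hence the condition says that $V$ has an isotropic subsheaf of rank $n$ and degree $-e$. In a family, such subsheaves form a closed subscheme of a relative Quot scheme, which is proper over the base.
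\end{proof}

\section{Parameter spaces of Lagrangian subbundles}

\subsection{The stack of pairs}

A $P$-bundle is the same as a pair $(V,E)$ with $V \in \cB$ and $E \subset V$ Lagrangian. Its adjoint bundle is the subbundle $\fp_E \subset \so(V)$ of endomorphisms preserving $E$. Let $\cA_e$ be the stack of pairs with $\deg E = -e$, and let
\[
\alpha_e \colon \cA_e \longrightarrow \cB
\]
be the forgetful map. Its fiber $M_e(V)$ over $V$ is a locally closed subscheme of a Quot scheme of $V$. The same holds in families, so $\alpha_e$ is representable and of finite type.

We always write $F := E^\perp$. This bundle has rank $n+1$, and degree $-e$ because $V/F \cong E^*$. The subbundle $E$ is a section of the bundle of Lagrangian subspaces of $V$. By Lemma \ref{linalg} (1), the normal bundle of this section is
\[
T_E \ := \ \so(V)/\fp_E \ \cong \ \wedge^2 F^*,
\]
which is naturally a subbundle of $\Hom(E, V/E)$. The tangent space of $M_e(V)$ at $E$ is $H^0(X,T_E)$. Since $T_E$ has rank $\frac12 n(n+1)$ and degree $ne$, Proposition \ref{stacks} gives
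\begin{equation} \label{dimA}
\dim \cA_e \ = \ \dim \cB + \chi_e, \qquad \text{where} \quad \chi_e \ := \ \chi(T_E) \ = \ \frac{n}{2}(2e - N).
\end{equation}

Let $\lambda(s) \in P$ be the element $s \cdot \mathrm{Id}$ of the Levi factor $\GL(\sE)$. Conjugating transition functions by $\lambda(s)$ and letting $s$ tend to $0$, we deform any pair $(V,E)$ to the split pair $(E \oplus \ox \oplus E^*, E)$. The bundles $E$ of rank $n$ and degree $-e$ form a connected stack, so $\cA_e$ is nonempty and connected. Being smooth, \textit{the stack $\cA_e$ is irreducible}. The same deformation determines the topological type:

\begin{theorem} \label{parity}
Every Lagrangian subbundle $E$ of an orthogonal bundle $V$ satisfies $\deg E \equiv w_2(V) \bmod 2$. Thus these degrees all have one parity, which for semistable $V$ is even on $MO_X(2n+1)^+$ and odd on $MO_X(2n+1)^-$.
\end{theorem}

\begin{proof}
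We may assume that $V = E \oplus \ox \oplus E^*$. Topologically this is the complexification of $E_{\mathbb R} \oplus \mathbb R$, where $E_{\mathbb R}$ is the real bundle underlying $E$. Hence $w_2(V) = w_2(E_{\mathbb R}) \equiv c_1(E) \bmod 2$.
\end{proof}

\subsection{Subbundles which deform with a general pair}

A \textit{complete family} is a family of pairs $(V_a,E_a)$, parameterized by an irreducible variety $A$, such that $A \to \cA_e$ is smooth. Then $A$ is smooth, its image is a dense open substack, and the Kodaira--Spencer maps $T_aA \to H^1(X, \fp_{E_a})$ are surjective. Every nonempty open substack of $\cA_e$ contains such a family.

Let $W_a$ stand either for $V_a$ throughout, or for $F_a$ throughout. We call a subbundle $I \subset W_a$ \textit{admissible} if $1 \le \rank I \le n$ and, in the case $W_a = V_a$, it is isotropic. The pairs $(a,I)$, with $I$ admissible of a fixed rank and degree, form a quasiprojective scheme $Q$ over $A$. Dropping the index $a$, at each point of $Q$ we have the natural map
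\[
\rho \colon \fp_E \longrightarrow \Hom(I, W/I).
\]
Let $S \subseteq \Hom(I, W/I)$ be the saturation of its image. By Lemma \ref{linalg} (2),
\begin{equation} \label{Szero}
S = 0 \quad \Longrightarrow \quad I = E.
\end{equation}

\begin{lem} \label{key}
Let $R$ be an irreducible component of $Q$, with the reduced structure, which dominates $A$. At a general point $r = (a,I)$ of $R$, the following hold.
\begin{enumerate}
\item $H^1(X,S) = 0$.
\item The kernel of $T_rR \to T_aA$, viewed as a subspace of $H^0(X, \Hom(I,W/I))$, is contained in $H^0(X,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
At each point of $R \times X$, the fiber of the universal subbundle determines a $P$-orbit in the variety $Y$ of Lemma \ref{linalg} (2). The orbits are locally closed and finite in number, so on a dense open subset $\Omega \subseteq R \times X$ we always obtain the same orbit $O$. For general $r$, the curve $X = \{r\} \times X$ meets $\Omega$, and $T_rR \to T_aA$ is surjective by generic smoothness.

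Trivialize the family of $P$-bundles over an open cover of $A \times X$, and pull back to $R \times X$. We obtain open sets $U_i$ and transition functions $p_{ij} \colon U_i \cap U_j \to P$. The universal subbundle is given by maps $\sigma_i \colon U_i \to Y$ with $\sigma_i = p_{ij} \sigma_j$. Differentiate this identity along $\{r\} \times X$ in a direction $\xi \in T_rR$. The result is
\begin{equation} \label{coboundary}
\beta_i - \beta_j \ = \ \rho(\theta_{ij}).
\end{equation}
Here $\beta_i$ is the local section of $\Hom(I,W/I)$ given by $\partial_\xi \sigma_i$, and $\theta_{ij}$ is the local section of $\fp_E$ given by $(\partial_\xi p_{ij})\, p_{ij}^{-1}$, both in the $i$th trivialization. The cocycle $(\theta_{ij})$ represents the Kodaira--Spencer class of $\xi$.

Now $\sigma_i$ maps $U_i \cap \Omega$ into $O$, and the tangent spaces of $O$ are spanned by the action of $\fp$. So $\beta_i(x)$ lies in the image of $\rho_x$ whenever $(r,x) \in U_i \cap \Omega$. Since $S$ is saturated, \textit{each $\beta_i$ is a section of $S$}. By (\ref{coboundary}), the composition
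\[
T_rR \ \longrightarrow \ H^1(X,\fp_E) \ \longrightarrow \ H^1(X,S)
\]
is therefore zero. The first map is surjective by the choice of $r$. The second is surjective because $X$ is a curve and $\fp_E \to S$ has torsion cokernel. This proves (1).

If $\xi$ maps to zero in $T_aA$, then all $\theta_{ij}$ vanish, and the $\beta_i$ glue to the global section representing $\xi$. This proves (2).
\end{proof}

\subsection{Stability of a general pair}

\begin{prop} \label{stable}
Let $e > 0$. For a general $(V,E) \in \cA_e$, the orthogonal bundle $V$ is stable, and $F = E^\perp$ is a stable vector bundle.
\end{prop}

\begin{proof}
Both conditions are open and $\cA_e$ is irreducible. So suppose that one of them fails for all members of a complete family $A$, and let $W_a$ be $V_a$ or $F_a$ accordingly.

Each $W_a$ then has an admissible subbundle $I$ of slope $\mu_{\max}(W_a)$. For $F_a$ this is clear. If $\mu_{\max}(V_a) = 0$, take any isotropic subbundle violating stability. If $\mu_{\max}(V_a) > 0$, take the first term $I$ of the Harder--Narasimhan filtration. It is semistable of positive slope, so it has no nonzero map to $I^*$, and is therefore isotropic.

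Shrinking $A$, we may assume that $\mu_{\max}(W_a)$ is constant. This leaves finitely many possibilities for the rank and degree of $I$. For one of them, some component $R$ of $Q$ dominates $A$. Consider a general point of $R$. As $\mu(I) = \mu_{\max}(W)$, the bundle $I$ is semistable and $\mu_{\max}(W/I) \le \mu(I)$. By Proposition \ref{tensor}, every subsheaf of $\Hom(I,W/I)$ has degree at most zero. Using Lemma \ref{key} (1), we get
\[
0 \ \le \ h^0(X,S) \ = \ \chi(S) \ \le \ -(g-1)\, \rank S.
\]
Hence $S = 0$, and $I = E$ by (\ref{Szero}). This is impossible, since $\mu(E) < \mu(F) < \mu(V)$.
\end{proof}

\section{The Segre stratification}

Let $\cZ_e \subseteq \cB$ be the closure of the image of $\alpha_e$, with the reduced structure. It is irreducible. By Theorem \ref{parity} it lies in $\cB^+$ or $\cB^-$ according as $e$ is even or odd, and by Lemma \ref{semicont},
\begin{equation} \label{tonZ}
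t(V) \ \le \ 2e \quad \text{for all } V \in \cZ_e.
\end{equation}
To find the dimension of $\cZ_e$, we apply Lemma \ref{key} to a second Lagrangian subbundle.

\begin{prop} \label{fiber}
Let $e > 0$, and let $V \in \cZ_e$ be general. Then $M_e(V)$ is nonempty and smooth. It is a single point if $\chi_e < 0$, and has pure dimension $\chi_e$ if $\chi_e \ge 0$. Consequently,
\begin{equation} \label{dimZ}
\dim \cZ_e \ = \ \dim \cB + \min \{ \chi_e, 0 \}.
\end{equation}
\end{prop}

\begin{proof}
The stack $\cA_e$ is smooth. By generic smoothness, applied over a smooth chart of $\cZ_e$, there is a dense open substack $\cU \subseteq \cZ_e$ such that $\alpha_e^{-1}(\cU) \to \cU$ is smooth. Choose a complete family $A$ in $\alpha_e^{-1}(\cU)$. Its image in $\cZ_e$ is open, so it suffices to treat the bundles $V_a$ for $a \in A$. Consider
\[
Q \ = \ \{ (a, \tE) : \tE \in M_e(V_a) \} \ = \ A \times_{\cU} \alpha_e^{-1}(\cU).
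\]
Both projections $Q \to A$ and $Q \to \cA_e$ are smooth. Hence $Q$ is smooth, and each of its components dominates both $A$ and $\cA_e$.

Let $R$ be any component of $Q$, and $(a,\tE)$ a general point of $R$. As $R$ dominates $\cA_e$, the bundle $\tF = \tE^\perp$ is stable by Proposition \ref{stable}. So $T := T_{\tE} \cong \wedge^2 \tF^*$ is semistable by Proposition \ref{tensor}.

As $R$ also dominates $A$, Lemma \ref{key} applies with $I = \tE$. Here $S$ is a subbundle of $T$, because $\rho$ factors through $\so(V_a)/\fp_{\tE}$. The kernel in Lemma \ref{key} (2) is the whole tangent space $H^0(X,T)$ of $M_e(V_a)$, because $R$ is open in $Q$. Thus $H^0(X,T) = H^0(X,S)$ and $H^1(X,S) = 0$. By the semistability of $T$,
\begin{equation} \label{main}
h^0(X,T) \ = \ \chi(S) \ \le \ \frac{\rank S}{\rank T} \cdot \chi_e.
\end{equation}

If $\chi_e < 0$, this forces $S = 0$, so $\tE = E_a$ by (\ref{Szero}). This closed condition holds at a general point of every component of $Q$, and hence on all of $Q$. Therefore $M_e(V_a) = \{ E_a \}$ for every $a \in A$.

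If $\chi_e \ge 0$, then (\ref{main}) gives $h^0(X,T) \le \chi_e = \chi(T)$, and so $h^0(X,T) = \chi_e$. Therefore the smooth map $Q \to A$ has relative dimension $\chi_e$ on every component.

In both cases, (\ref{dimZ}) now follows from (\ref{dimA}).
\end{proof}

\begin{remark}
The proof shows that $\wedge^2 F^*$ is nonspecial for a general $(V,E) \in \cA_e$. So the variant of Hirschowitz' lemma required in \cite[\S 6]{CH} appears here as a consequence.
\end{remark}

\begin{theorem} \label{strata}
Let $t$ be even, with $0 < t \le N+3$. Then $MO_X(2n+1;t)$ is nonempty and irreducible, and its general point is stable. If $t \le N$, its dimension is $\frac12 n(3n+1)(g-1) + \frac12 nt$. If $t \ge N$, it is dense in a component of $MO_X(2n+1)$.
\end{theorem}

\begin{proof}
Write $t = 2e$, and let $\cZ_e^\circ \subseteq \cZ_e$ be the locus of stable bundles with $t(V) = 2e$. It is open in $\cZ_e$ by (\ref{tonZ}) and Lemma \ref{semicont}. Let us check that it is nonempty. A general $V \in \cZ_e$ is stable by Proposition \ref{stable}. If a stable $V \in \cZ_e$ has $t(V) = 2e' < 2e$, then $V \in \cZ_{e'}$, and $0 < e' \le e-2$ by stability and Theorem \ref{parity}. In particular $2e' < N$, so $\chi_{e'} < \min\{\chi_e, 0\}$. By (\ref{dimZ}), each of these finitely many $\cZ_{e'}$ has smaller dimension than $\cZ_e$. Thus $\cZ_e^\circ$ is dense in $\cZ_e$.

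Every bundle with $t(V) = 2e$ lies in $\cZ_e$. Hence
\begin{equation} \label{sandwich}
q(\cZ_e^\circ) \ \subseteq \ MO_X(2n+1;t) \ \subseteq \ q(\cZ_e \cap \cB^{ss}) \ \subseteq \ \overline{q(\cZ_e^\circ)}.
\end{equation}
So the stratum is nonempty and irreducible, with stable general point. By Proposition \ref{moduli}, it has the same dimension as $\cZ_e$. For $t \le N$, by (\ref{dimZ}) this is
\[
n(2n+1)(g-1) + \frac{n}{2}(t-N) \ = \ \frac12 n(3n+1)(g-1) + \frac12 nt.
\]
For $t \ge N$, formula (\ref{dimZ}) shows that $\cZ_e$ is the whole of $\cB^+$ or $\cB^-$. By (\ref{sandwich}), the stratum is then dense in the corresponding component of $MO_X(2n+1)$.
\end{proof}

\begin{cor} \label{bound}
We have $t(V) \le N+3$ for every orthogonal bundle $V$. The general values of $t(V)$ on the two components of $MO_X(2n+1)$ are the two even numbers in the interval $[N, N+3]$.
\end{cor}

\begin{proof}
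Call these numbers $2e$ and $2e+2$. As just seen, $\cZ_e$ and $\cZ_{e+1}$ are components of $\cB$, and they are distinct by Theorem \ref{parity}. So every $V$, semistable or not, lies in one of them, and (\ref{tonZ}) gives the bound. The second statement follows from Theorem \ref{strata}.
\end{proof}

The closure relations follow from an elementary transformation, as they do for vector bundles in \cite{RT}.

\begin{theorem} \label{closure}
For even $t$ with $0 < t < N$, the closure of $MO_X(2n+1;t+4)$ contains $MO_X(2n+1;t)$.
\end{theorem}

\begin{proof}
Write $t = 2e$. By (\ref{sandwich}) applied to $t+4$, it is enough to show that $V \in \cZ_{e+2}$ for all $(V,E) \in \cA_e$. Choose $x \in X$ and a neighborhood $U$ of $x$, with a local parameter $z$ vanishing on $U$ only at $x$, over which $(V,E)$ is identified with the constant pair $(\sV,\sE)$. Let $\gamma(c) \in \SO(\sV)$ be given by
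\[
u_1 \mapsto u_1 + cw - \tfrac12 c^2 v_1, \qquad w \mapsto w - c v_1,
\]
the other basis vectors being fixed. Gluing $V|_{X \setminus \{x\}}$ to $U \times \sV$ by $\gamma(s/z)$, we obtain a family of orthogonal bundles $V_s$ for $s \in \cc$, with $V_0 = V$. For $s \ne 0$, the Lagrangian subbundle of $V_s$ extending $E|_{X \setminus \{x\}}$ has the frame
\[
\gamma(s/z)(z^2 u_1) = z^2 u_1 + szw - \tfrac12 s^2 v_1, \quad u_2, \ \ldots, \ u_n
\]
near $x$. It is thus isomorphic to a subsheaf of colength two in $E$. Hence $V_s \in \cZ_{e+2}$ for $s \neq 0$, and therefore also for $s = 0$.
\end{proof}

\section{Maximal Lagrangian subbundles}

It remains to read off the structure of $M(V)$ from Proposition \ref{fiber}.

\begin{theorem} \label{maximal}
Let $t$ be even, with $0 < t \le N+3$, and let $V$ be general in $MO_X(2n+1;t)$. If $t < N$, then $M(V)$ is a single point. If $t \ge N$, then $M(V)$ is smooth of pure dimension $\frac{n}{2}(t-N)$. In particular, it is finite for $t = N$ and infinite for $t > N$.
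\end{theorem}

\begin{proof}
Write $t = 2e$, so that $M(V) = M_e(V)$ and $\chi_e = \frac{n}{2}(t-N)$. The conclusion of Proposition \ref{fiber} holds on a dense open substack of $\cZ_e^\circ$. The image of this substack under $q$ is constructible, and is dense in $MO_X(2n+1;t)$ by (\ref{sandwich}). It therefore contains a general point of the stratum.
\end{proof}

In particular, a general $V \in MO_X(2n+1)^\pm$ satisfies
\[
t(V) \ = \ N + \varepsilon \qquad \text{and} \qquad \dim M(V) \ = \ \frac{n \varepsilon}{2},
\]
where $\varepsilon \in \{0,1,2,3\}$ is determined by $N + \varepsilon \equiv 0 \bmod 4$ on $MO_X(2n+1)^+$, and by $N + \varepsilon \equiv 2 \bmod 4$ on $MO_X(2n+1)^-$.

\end{document}
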